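# A single experiment determines the kinetic chemotaxis tumbling kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The run-and-tumble motion of bacteria is governed by a kernel that depends on position and on two velocities, whereas experiments usually record only the population density. Hellmuth, Klingenberg, Li and Tang showed that the densities of infinitely many experiments determine this kernel, and left stability open. We show that one experiment is enough, in every dimension $d\ge2$. One explicit bounded initial datum determines every bounded continuous kernel, with a Lipschitz stability estimate whose constant is optimal. We then ask how smooth the datum can be. For every integer $k\ge0$, a single positive $C^k$ datum determines all $C^k$ kernels from the density on an arbitrary time interval, and no $C^{k+1}$ datum does so.

**Keywords:** kinetic chemotaxis equation; tumbling kernel; single measurement; stability; non-uniqueness

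## 1 Introduction

Many bacteria swim along straight segments separated by abrupt changes of direction, called tumbles. A chemical stimulus biases the tumbles and thereby steers the population. The standard statistical description of this motion [1, 13] is
$$\partial_t f+v\cdot\nabla_x f=Qf:=\int_V K(x,v,v')f(x,t,v')\,dv'-\sigma(x,v)f,\qquad f(x,0,v)=\phi(x,v),\tag{1}$$
with $x\in\mathbb R^d$ and $v\in V=\mathbb S^{d-1}$. The tumbling kernel $K(x,v,v')$ is the rate at which the velocity $v'$ is replaced by $v$, and $\sigma(x,v)=\int_VK(x,v',v)\,dv'$ is the total tumbling rate. A photograph shows positions but no velocities, so the accessible quantity is the density
$$\rho_\phi(x,t)=\int_Vf(x,t,v)\,dv .$$

Hellmuth, Klingenberg, Li and Tang [10] proved that the map $\Lambda_K:\phi\mapsto\rho_\phi$ determines every bounded continuous kernel. Each value of $K$ is obtained there from a sequence of experiments, whose initial data tend to a point mass in phase space and whose measurement times tend to zero. Can one experiment replace all of these, and is the reconstruction stable?

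A count of variables suggests that it cannot, since $\rho_\phi$ depends on $d+1$ variables and $K$ on $3d-2$. We show that both questions nevertheless have a positive answer. The missing variables are encoded in the length scales of the initial datum. Some roughness is unavoidable: the most desirable statement, that one smooth positive datum determines $K$, turns out to be false. We identify the integer order of smoothness at which uniqueness is lost.

Our tools have two origins. One is the singular decomposition of Choulli and Stefanov [6], together with the single-tumble geometry of [10]. The other is the superposition of countably many probes in one source, used for wave equations by Helin, Lassas and Oksanen [9] and by Feizmohammadi and Kian [7]. That rougher data carry more information about a hyperbolic equation was observed by He, Zhao and Zhong [8].

Later work on the chemotaxis problem concerns two velocities in one space dimension. The paper [11] studies the local well-posedness of a finite-dimensional reconstruction, and [5] proves forward stability without identifying the kernel. For boundary data, Bal and Jollivet obtained stability from the full albedo operator [3]. They also treated angularly averaged data with a known phase function [4]; see [2] for instability results. Machida and Yamamoto [12] proved Lipschitz stability from one experiment, with velocity-resolved data and a known phase function. We know of no earlier result that recovers the whole kernel from one density.

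Section 2 fixes the setting and states the main theorem. Section 3 proves stability, Section 4 treats regular initial data, and Section 5 contains the counterexamples. Section 6 lists what remains open.

## 2 Problem setup

An experiment consists of preparing a datum $\phi\ge0$, chosen without knowledge of $K$, and observing $\rho_\phi$. Let $d\ge2$ and $W=\{(v,v')\in V\times V:v\ne v'\}$. The admissible set $\mathcal A^k$ consists of the kernels $K\ge0$ whose $x$-derivatives of order at most $k$ are bounded and continuous on $\mathbb R^d\times W$. Thus $\mathcal A^0$ is the class of [10], without a prescribed bound.

**Theorem 1.** *Let $k\ge0$ be an integer.*

*(a) There is one datum $0\le\phi\le1$ such that $\rho_\phi$ determines every $K\in\mathcal A^0$, explicitly and with Lipschitz stability.*

*(b) There is one strictly positive integrable datum $\phi\in C^k$ such that $\rho_\phi$, restricted to an arbitrary open time interval, determines every $K\in\mathcal A^k$.*

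*(c) No datum $\phi\in C^{k+1}$ has the property in (b). If such a datum is strictly positive, its density fails to determine the kernels in $\mathcal A^k$ on every bounded time interval.*

The three parts follow from Theorems 2, 3 and 4.

We recall some standard facts. The operator $Q$ has norm at most $2|V|\|K\|_\infty$ on $L^1$ and on $L^\infty$. The solution operator $U(t)$ of (1) is therefore a bounded perturbation of the free flow $S(t)\phi=\phi(x-tv,v)$, and $\|U(t)-S(t)\|_{L^\infty\to L^\infty}\le Ct$ for $t\le1$. It preserves positivity and mass, and signals travel with speed at most one. For two kernels,
$$U_1(t)-U_2(t)=\int_0^tU_1(\tau)(Q_1-Q_2)U_2(t-\tau)\,d\tau .\tag{2}$$

Put $e(x,t,v)=\exp\big(-\int_0^t\sigma(x-sv,v)\,ds\big)$. Sorting the bacteria by their number of tumbles gives $\rho_\phi=\sum_{j\ge0}\rho_{\phi,j}$, where
$$\rho_{\phi,0}(x,t)=\int_V e(x,t,v)\,\phi(x-tv,v)\,dv,\tag{3}$$
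$$\rho_{\phi,1}(x,t)=\int_0^t\!\!\iint e(x,s,v)K(x-sv,v,v')\,e(x-sv,t-s,v')\,\phi\big(x-tv'+s(v'-v),v'\big)\,dv\,dv'ds,\tag{4}$$
$$|\rho_{\phi,j}(x,t)|\le\|K\|_\infty^j\int_{V^{j+1}}\int_{\substack{s_i\ge0\\ \sum s_i\le t}}|\phi|\Big(x-tv'+\sum_{i=1}^js_i(v'-v_i),v'\Big)\,ds\,dv_1\cdots dv_j\,dv'.\tag{5}$$

As in [10], the displacement $z=s(v'-v)$ caused by one tumble reveals the new velocity:
$$\omega(z,v'):=v'-2\,\frac{z\cdot v'}{|z|^2}\,z\in V,\qquad \omega\big(s(v'-v),v'\big)=v\quad(s>0,\ v\neq v').\tag{6}$$

## 3 Reconstructing $K$ stably

For $K_1,K_2\in\mathcal A^0$, with densities $\rho^1_\phi$ and $\rho^2_\phi$, write $D=K_1-K_2$, $\Sigma=\sigma_1-\sigma_2$ and
$$N(x)=\frac12\iint|D(x,v,v')|\,dv\,dv'+\frac12\int|\Sigma(x,v)|\,dv .$$

**Theorem 2 (Stable reconstruction).** *Let $q=4d+5$ and fix an integer $p>q$. There is a Borel datum $0\le\phi\le1$ with the following properties.*

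*(i) Every $K\in\mathcal A^0$ is given by formula (10) below. For all $K_1,K_2\in\mathcal A^0$ and every bounded open set $\Omega$,*
$$\limsup_{t\downarrow0}\frac{\|\rho^1_\phi(t)-\rho^2_\phi(t)\|_{L^\infty(\Omega)}}{t}
=\limsup_{t\downarrow0}\sup_{0\le\tilde\phi\le1}\frac{\|\rho^1_{\tilde\phi}(t)-\rho^2_{\tilde\phi}(t)\|_{L^\infty(\Omega)}}{t}
=\sup_{\Omega}N .\tag{7}$$
*In particular, for every $T>0$,*
$$\sup_x\|K_1(x,\cdot,\cdot)-K_2(x,\cdot,\cdot)\|_{L^1(V\times V)}\le2\sup_{0<t<T}t^{-1}\|\rho^1_\phi(t)-\rho^2_\phi(t)\|_\infty .$$

*(ii) Let $q/p<\alpha\le1$. Suppose that $K_1,K_2$ are $\alpha$-Hölder in $x$ with constant $C_K$, and that $\|K_i(x,\cdot,\cdot)\|_{C^p(V\times V)}\le C_K$ for all $x$. Put $\varepsilon=\sup_{t\le T}\|\rho^1_\phi(t)-\rho^2_\phi(t)\|_\infty$. Then*
$$\|K_1-K_2\|_\infty\le C\varepsilon^\theta,\qquad\theta=\frac{\alpha p-q}{(1+\alpha)(p+q)},\tag{8}$$
*with $C=C(d,p,\alpha,T,C_K)$. The exponent tends to $\alpha/(1+\alpha)$ as $p\to\infty$. No exponent above $\alpha/(1+\alpha)$ is possible, even if $\varepsilon$ is replaced by its supremum over all data $0\le\tilde\phi\le1$.*

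**Remark 1.** By (7), one experiment separates two kernels as $t\to0$ exactly as well as all data with values in $[0,1]$ together. Finite propagation speed allows us to cut $\phi$ off outside a neighbourhood of $\Omega$ without affecting (7), so a finite population suffices.

The datum consists of generations of small balls. Each ball carries a pattern that measures one moment of $K$, and later generations overwrite only a negligible part of it.

Take $m_1$ large and define $m_{n+1}=m_n^{1+q/p}$, so that $m_{n+1}\ge2m_n$. Put
$$t_n=m_n^{-p},\qquad r_n=m_n^{-4d-1},\qquad \ell_n=m_n^{q-2}t_n .$$
Then $t_{n+1}=m_n^{-q}t_n$. We drop the index $n$ when the generation is clear.

A *pair* $(g,h)$ consists of Lipschitz functions $g:V\times V\to[0,1]$ and $h:V\to[0,1]$. Fix a sequence of pairs that is dense in the $L^1$ norm. Generation $n$ uses two kinds of pairs:

- those among the first $n$ of the sequence for which $\operatorname{Lip}g\le m$;
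- the pairs $(g_a,0)$ with $g_a(w)=(1-m|w-a|)_+$, where $a$ runs through a $1/m$-net of $V\times V$ with $O(m^{2d-2})$ points.

Note that $\iint g_a\ge cm^{2-2d}$. There are at most $m^{2d}$ pairs in all. Assign them periodically to the *sites* $y\in\ell\mathbb Z^d$, so that each pair occurs within distance $Cm^2\ell=Cm^{q-p}$ of every point. For a site $y$ carrying $(g,h)$, let
$$\Phi_y(z,v')=\begin{cases}h(v'),&|z|<r,\\ g(\omega(z,v'),v'),&|z|\ge r .\end{cases}$$

The balls $B(y,2t)$ of one generation are disjoint. If $n$ is the last generation having a ball $B(y,2t_n)$ that contains $x$, set
$$\phi(x,v)=\Phi_y\Big(\frac{x-y}{t_n}+v,\;v\Big).\tag{9}$$
If there is no last such generation, set $\phi(x,v)=0$. The reading at the site $y$ is
$$R_y=t^{-1}\operatorname*{avg}_{x\in B(y,rt)}(\rho^1_\phi-\rho^2_\phi)(x,t),$$
where $\operatorname{avg}$ denotes the mean value. Finally, allowing $g$ to depend also on $s\in[0,1]$, define
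$$I_{x,t}[g,h]=\int_0^1\Big(\iint D(x-stv,v,v')\,g\,dv\,dv'-\int\Sigma(x-stv,v)\,h(v)\,dv\Big)ds .$$

Two lemmas describe the readings. Their constants depend only on $d$ and $\max_i\|K_i\|_\infty$.

**Lemma 1.** *For every Borel datum $0\le\tilde\phi\le1$ and $0<t\le1$,*
$$t^{-1}(\rho^1_{\tilde\phi}-\rho^2_{\tilde\phi})(x,t)=I_{x,t}\big[\tilde\phi(x-tv'+st(v'-v),v'),\ \tilde\phi(x-tv,v)\big]+O(t\|D\|_\infty).$$

**Lemma 2.** *If the site $y$ carries the pair $(g,h)$, then*
$$R_y=\operatorname*{avg}_{x\in B(y,rt)}I_{x,t}[g,h]+O(m^{-2d}\|D\|_\infty).$$

*Proof of Theorem 2.* (i) Take $K_1=K$ and $K_2=0$, so that $\rho^2_\phi$ is the known density of the free flow. Given $x$ and $(v,v')\in W$, choose sites $y_n\to x$ of generation $n$ carrying $(g_{a_n},0)$, with $a_n\to(v,v')$. Lemma 2 and the continuity of $K$ give
$$K(x,v,v')=\lim_{n\to\infty}\frac{R_{y_n}}{\iint g_{a_n}} .\tag{10}$$

Now let $K_1,K_2$ be arbitrary. By dominated convergence, $I_{x,t}[g,h]-I_{x,0}[g,h]\to0$ as $t\to0$, uniformly in $x\in\overline\Omega$ and $0\le g,h\le1$. Since $\iint D\,dv\,dv'=\int\Sigma\,dv$,
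$$\sup_{0\le g,h\le1}\pm I_{x,0}[g,h]=\iint D_\pm\,dv\,dv'+\int\Sigma_\mp\,dv=N(x).\tag{11}$$
By Lemma 1, the middle term of (7) is therefore at most $\sup_\Omega N$.

Conversely, fix $x_*\in\Omega$ and a pair $(g,h)$ of the dense sequence. For large $n$ this pair is carried by sites $y_n\to x_*$, and Lemma 2 gives $R_{y_n}\to I_{x_*,0}[g,h]$. The left side of (7) is thus at least $I_{x_*,0}[g,h]$. By density and (11), it is at least $N(x_*)$. This proves (7), and the Lipschitz estimate follows.

(ii) Fix $x_*$, $w\in V\times V$ and a generation with $t_n\le T$. Choose $a$ with $|a-w|\le1/m$, and a site $y$ carrying $(g_a,0)$ with $|y-x_*|\le Cm^{q-p}$. We have $|R_y|\le m^p\varepsilon$. Dividing Lemma 2 by $\iint g_a$ gives
$$|D(x_*,w)|\le C\big(m^{p+2d}\varepsilon+m^{\alpha(q-p)}+m^{-1}\|D(x_*,\cdot)\|_{C^1}+m^{-2}\|D\|_\infty\big).$$
For large $m$, interpolation on $V\times V$ gives $Cm^{-1}\|F\|_{C^1}\le\frac14\|F\|_\infty+C'm^{-p}\|F\|_{C^p}$. Taking the supremum over $(x_*,w)$ and absorbing the terms in $\|D\|_\infty$, we obtain
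$$\|D\|_\infty\le C\big(m_n^{p+2d}\varepsilon+m_n^{q-\alpha p}\big)\qquad(n\ge n_0).$$
If $\varepsilon=0$, let $n\to\infty$. If $\varepsilon>m_{n_0}^{-(1+\alpha)p}$, then (8) follows from $\|D\|_\infty\le2C_K$. Otherwise choose $n$ with
$$m_n^{(1+\alpha)p}\le\varepsilon^{-1}<m_{n+1}^{(1+\alpha)p}=m_n^{(1+\alpha)(p+q)} .$$
Then $\|D\|_\infty\le Cm_n^{q-\alpha p}\le C\varepsilon^\theta$.

For the last assertion, let $K_2>0$ be a small constant and $K_1=K_2+\delta^\alpha b(x/\delta)$, where $b\ge0$ is a small nonzero smooth function supported in the unit ball. For any datum with values in $[0,1]$, the difference $u$ of the two solutions satisfies
$$(\partial_t+v\cdot\nabla_x)u=Q_1u+F,\qquad |F|\le C\delta^\alpha\mathbf 1_{|x|<\delta}.$$
A characteristic spends time at most $2\delta$ in this ball, so Gronwall's inequality gives $\|u\|_\infty\le C\delta^{1+\alpha}$ on $[0,T]$. On the other hand, $\|D\|_\infty=\delta^\alpha\|b\|_\infty$. Let $\delta\to0$. ∎

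It remains to prove the lemmas.

*Proof of Lemma 1.* Replace $U_1$ and $U_2$ by $S$ inside the integral in (2). The error has norm $O(t^2\|D\|_\infty)$. Moreover,
$$[S(\tau)(Q_1-Q_2)S(t-\tau)\tilde\phi](x,v)=\int D(x-\tau v,v,v')\,\tilde\phi\big(x-\tau v-(t-\tau)v',v'\big)dv'-\Sigma(x-\tau v,v)\,\tilde\phi(x-tv,v).$$
Integrate in $v$ and $\tau$, and substitute $\tau=st$. ∎

*Proof of Lemma 2.* Apply Lemma 1, whose error is acceptable since $t\le m^{-2d}$. For $x\in B(y,rt)$, the datum is evaluated only in $B(y,2t)$.

We first discard the overwritten part of this ball. At most $C(1+t_n/\ell_j)^d$ balls of generation $j>n$ meet it. The volume covered by later generations is therefore at most
$$C\sum_{j>n}\big(t_j^d+t_n^d\,m_j^{-(q-2)d}\big)\le Ct_n^d\,m_n^{-(q-2)d}=C(rt)^dm^{-2d}.$$
For fixed $(s,v,v')$, the points at which $\phi$ is evaluated are translates of $x$. After averaging in $x$, we may thus use (9) on all of $B(y,2t)$, at the cost $O(m^{-2d}\|D\|_\infty)$.

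Write $x=y+t\xi$ with $|\xi|<r$. The two arguments of $I_{x,t}$ become $\Phi_y(\xi+z,v')$, with $z=s(v'-v)$, and $\Phi_y(\xi,v)=h(v)$. If $|z|\ge2r$, then $|\xi+z|\ge r$ and, by (6),
$$|\omega(\xi+z,v')-v|\le Cr/|z| .$$
Since $0\le\Phi_y,g\le1$ and $\operatorname{Lip}g\le m$, we get for every $z\ne0$
$$|\Phi_y(\xi+z,v')-g(v,v')|\le\min\Big(1,\frac{Cmr}{|z|}\Big)\le\frac{C\sqrt{mr}}{\sqrt{s|v-v'|}} .$$
The right side is integrable in $(s,v,v')$, and $\sqrt{mr}=m^{-2d}$. ∎

## 4 Reconstructing $K$ from a regular initial datum

The datum of Section 3 is discontinuous and is observed near $t=0$. Neither feature is needed for uniqueness. For $k\ge-1$, put
$$\|\phi\|_{X_k}=\|\phi\|_{L^1}+\|\phi\|_{W^{k+1,d}}+\|\phi\|_{C^k}.$$
All norms are taken on $\mathbb R^d\times V$, and the last one is omitted if $k=-1$.

**Theorem 3 (Regular data, arbitrary observation time).** *Let $\phi_*\ge0$ be a Schwartz function on $\mathbb R^d\times V$, and let $\delta>0$.*

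*(a) For each $k\ge0$ there is $\phi\ge\phi_*$ with $\|\phi-\phi_*\|_{X_k}\le\delta$ such that, for all $K\in\mathcal A^k$, $x_0\in\mathbb R^d$ and $t_0>0$, the values of $\rho_\phi$ in any neighbourhood of $(x_0,t_0)$ determine $K(x_0,\cdot,\cdot)$.*

*(b) For each $T>0$ there is $\phi\ge\phi_*$ with $\|\phi-\phi_*\|_{X_{-1}}\le\delta$ such that, for all $K\in\mathcal A^0$ and $x_0\in\mathbb R^d$, the single snapshot $\rho_\phi(\cdot,T)$ in any neighbourhood of $x_0$ determines $K(x_0,\cdot,\cdot)$.*

Theorem 1(b) is the case $\phi_*=e^{-|x|^2}$. Throughout the proof, part (b) is treated as the case $k=-1$.

The idea is to use packets of bacteria that come to a focus. The head of a packet measures the attenuation $e$, and its tail of once-tumbled bacteria measures $eK$. A packet of bounded $C^k$ norm contributes only $O(1)$ to $\partial_t^{k+1}\rho$ through its tail, which is comparable to the unknown background. However, $J$ nested packets with disjoint supports have the same $C^k$ norm as one, while their tails add up.

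Given a focus $(x_0,t_0)$ with $t_0>0$, and $\Psi\in C_c^\infty(\mathbb R^d\times V)$, write
$$\Psi^\epsilon(x,v)=\Psi\Big(\frac{x+t_0v-x_0}{\epsilon},v\Big),\qquad\Theta=(v\cdot\nabla_z)^{k+1}\Psi(z,v).$$
Then $(v\cdot\nabla_x)^{k+1}(\epsilon^k\Psi^\epsilon)=\epsilon^{-1}\Theta^\epsilon$. The support of $\Psi^\epsilon$ has measure $O(\epsilon^d)$, so $\|\epsilon^k\Psi^\epsilon\|_{X_k}\le C(\Psi,t_0)$ for $\epsilon\le1$.

We use two kinds of profiles $\Psi\ge0$.

- A *head profile* is $\Psi=h(v)\chi(z)(1+z\cdot v)^{k+1}/(k+1)!$. Here $h\ge0$ is smooth, and $\chi\ge0$ is smooth, supported in the unit ball and equal to $1$ near $0$. It satisfies $\Theta(0,v)=h(v)$.
- A *tail profile* is any $\Psi\ge0$ with compact support in $\{z\cdot v>0\}$. We associate with it the weight
$$g_\Psi(v,v')=\int_0^\infty\Theta\big(s(v'-v),v'\big)\,ds .$$

**Lemma 3.** *Let $K\in\mathcal A^0$, and let $\epsilon\to0$ and $(|x-x_0|+|t-t_0|)/\epsilon\to0$. For a head profile,*
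$$\rho_{\Theta^\epsilon}(x,t)\to\int e(x_0,t_0,v)\,h(v)\,dv .\tag{12}$$
*For a tail profile,*
$$\epsilon^{-1}\rho_{\Theta^\epsilon}(x,t)\to\iint e(x_0,t_0,v')\,K(x_0,v,v')\,g_\Psi(v,v')\,dv\,dv' .\tag{13}$$

**Lemma 4.** *Every nonnegative $g\in C_c^\infty(W)$ is an $L^1$ limit of weights $g_\Psi$ of tail profiles.*

**Lemma 5.** *Let $k\ge0$ and $K\in\mathcal A^k$. For every Schwartz function $u$ on $\mathbb R^d\times V$,*
$$\big|(-\partial_t)^{k+1}\rho_u-\rho_{(v\cdot\nabla_x)^{k+1}u}\big|\le C\|u\|_{C^k},$$
*where $C$ is independent of $u$ and $x$, and locally bounded in $t$.*

*Proof of Theorem 3.* Choose countably many head profiles whose functions $h$ span a dense subspace of $L^1(V)$. By Lemma 4, choose countably many tail profiles whose weights span a dense subspace of $L^1(V\times V)$.

A *task* is one of these profiles together with a focus $(x,\tau)$. Here $x\in\mathbb Q^d$, and $\tau$ is a positive rational in case (a), while $\tau=T$ in case (b). Let $(\Psi_n,x_n,\tau_n)$ be a sequence in which every task occurs infinitely often. We construct packets $\phi_n$ and test functions $\psi_n$ by induction.

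Put
$$u_n=\phi_*+\sum_{j<n}\phi_j,\qquad\Gamma_n=n\big(1+\|u_n\|_{C^{k+1}}\big).$$
With the focus $(x_n,\tau_n)$ and $\epsilon\le1/n$, set
$$\phi_n=\Gamma_n\,\epsilon^{k+1}\Psi_n^\epsilon\quad\text{(head)},\qquad
\phi_n=\frac{\Gamma_n}{J}\sum_{i=1}^J\epsilon_i^k\,\Psi_n^{\epsilon_i},\quad\epsilon_i=\epsilon\lambda^i\quad\text{(tail)}.$$
A tail profile vanishes near $z=0$, so we can fix $\lambda\in(0,1/2)$ such that the $J$ terms have disjoint supports. Then $\|\phi_n\|_{X_k}\le C\Gamma_n\epsilon$ for a head, and $\|\phi_n\|_{X_k}\le C\Gamma_nJ^{1/d-1}$ for a tail. Choose $\epsilon$ small, respectively $J$ large, so that
$$\|\phi_n\|_{X_k}\le2^{-n}\delta,\qquad\|\phi_n\|_{L^1}\,\|\partial_t^{k+1}\psi_j\|_\infty\le2^{-n}\quad\text{for all }j<n.\tag{14}$$

Let $\epsilon_{\min}$ be the smallest scale in $\phi_n$. In case (a), let $\psi_n(x,t)$ be a smooth probability density supported within distance $\min(\tau_n/2,\epsilon_{\min}/n)$ of $(x_n,\tau_n)$. In case (b), let $\psi_n(x)$ be such a density around $x_n$. Define the measurements
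$$M_n(u)=\frac1{\Gamma_n}\iint\rho_u\,\partial_t^{k+1}\psi_n\,dx\,dt\quad\text{in (a)},\qquad M_n(u)=\frac1{\Gamma_n}\int\rho_u(x,T)\,\psi_n\,dx\quad\text{in (b)}.$$
Finally set $\phi=\phi_*+\sum_n\phi_n$. Nothing in this construction depends on $K$.

Let $n\to\infty$ along the occurrences of one task, and split $\phi=u_n+\phi_n+\sum_{j>n}\phi_j$.

- *Earlier packets.* The $L^\infty$ bound for $U(t)$, combined with Lemma 5 in case (a), gives $|M_n(u_n)|\le C\|u_n\|_{C^{k+1}}/\Gamma_n\le C/n$.
- *Later packets.* Conservation of mass and (14) give $\sum_{j>n}|M_n(\phi_j)|\le C2^{-n}$.
- *The packet $\phi_n$.* The function $\Gamma_n^{-1}(v\cdot\nabla_x)^{k+1}\phi_n$ equals $\Theta^\epsilon$ for a head, and the mean of the $\epsilon_i^{-1}\Theta^{\epsilon_i}$ for a tail. In case (a), the error from Lemma 5 is $O(\|\phi_n\|_{C^k}/\Gamma_n)$, which tends to $0$. In case (b) there is no such error. Lemma 3 applies uniformly in $i$ and on the support of $\psi_n$.

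Hence $M_n(\phi)$ converges to the right side of (12) or (13), evaluated at the focus of the task.

The supports of the $\psi_n$ shrink to that focus. By the choice of the profiles, the data near a focus $(x,\tau)$ therefore determine both $e(x,\tau,v')$ and $e(x,\tau,v')K(x,v,v')$. Since $e>0$, they determine $K(x,\cdot,\cdot)$. The foci are dense and $K$ is continuous, which proves the theorem. ∎

**Remark 2.** For $k=-1$, the proof does not use that $K$ is independent of time. Let the $\tau_n$ run through all positive rationals. Then one datum in $L^1\cap L^d$ determines every bounded continuous kernel $K(x,t,v,v')$ at all times. In a model coupled to an unobserved chemoattractant, this identifies the kernel along the solution, provided that kernel is bounded and continuous.

*Proof of Lemma 3.* Put $\xi(v')=(x-x_0+(t_0-t)v')/\epsilon$, which tends to $0$ uniformly. By (3),
$$\rho_{\Theta^\epsilon,0}(x,t)=\int e(x,t,v)\,\Theta(\xi(v),v)\,dv .$$
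This has the limit (12) for a head profile, and eventually vanishes for a tail profile.

The integrand in (5) vanishes unless $|\sum_is_i(v'-v_i)|\le C\epsilon$. When the other variables are fixed, this confines $s_1$ to an interval of length at most
$$\min\big(t,\,C\epsilon/|v'-v_1|\big)\le C\epsilon^{3/4}|v'-v_1|^{-3/4}.$$
Taking the scalar product with $v'$ gives $\sum_is_i|v'-v_i|^2\le C\epsilon$. For $j\ge2$ we therefore also have
$$s_2\le\min\big(t,\,C\epsilon/|v'-v_2|^2\big)\le C\epsilon^{1/3}|v'-v_2|^{-2/3}.$$
Both angular singularities are integrable for $d\ge2$. The remaining times lie in a simplex of volume $t^{j-2}/(j-2)!$. Hence
$$|\rho_{\Theta^\epsilon,1}|\le C\epsilon^{3/4},\qquad\sum_{j\ge2}|\rho_{\Theta^\epsilon,j}|\le C\epsilon^{13/12}.$$
This proves (12), and shows that only one tumble contributes to (13). Rescaling $s$ in (4) gives
$$\epsilon^{-1}\rho_{\Theta^\epsilon,1}=\int_0^{t/\epsilon}\!\!\iint e(x,\epsilon s,v)K(x-\epsilon sv,v,v')\,e(x-\epsilon sv,t-\epsilon s,v')\,\Theta\big(\xi(v')+s(v'-v),v'\big)\,dv\,dv'ds .$$
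On the support of a tail profile, $z\cdot v'\ge c$ and $|z|\le C$. For small $\xi$, the integrand thus vanishes unless $s|v'-v|^2\ge c$ and $s|v'-v|\le C+1$. These inequalities bound $s$, and dominated convergence gives (13). ∎

*Proof of Lemma 4.* Take $0\le b\in C_c^\infty(1,2)$ with $\int b=1$, and set
$$\Theta_0(z,v')=g(\omega(z,v'),v')\,\frac{2(z\cdot v')_+}{|z|}\,b(|z|).$$
We have $|\omega(z,v')-v'|=2|z\cdot v'|/|z|$, and $g$ vanishes near the diagonal. So $\Theta_0$ is smooth and compactly supported in $\{z\cdot v'>0\}$. By (6), $\int_0^\infty\Theta_0(s(v'-v),v')\,ds=g(v,v')$. If $k=-1$, take $\Psi=\Theta_0$.

If $k\ge0$, put
$$\Psi_\infty(z,v')=\int_0^\infty\frac{s^k}{k!}\,\Theta_0(z-sv',v')\,ds\ \ge0,$$
so that $(v'\cdot\nabla_z)^{k+1}\Psi_\infty=\Theta_0$. This function is supported in the half-tube $\{z\cdot v'\ge c,\ \operatorname{dist}(z,\mathbb Rv')\le2\}$. Where $z\cdot v'\ge2$, it is a polynomial of degree at most $k$ in $z\cdot v'$ with bounded coefficients.

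Let $\Psi=\chi(z\cdot v'/R)\Psi_\infty$, where $R$ is large and $\chi\ge0$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. This is a tail profile. By the Leibniz rule, $\Theta-\Theta_0=O(R^{-1})$, and this difference is supported in the part of the half-tube where $R\le z\cdot v'\le2R$. If $z=s(v'-v)$ lies there, then (6) gives $|v+v'|\le4/R$, and hence $s\le3R$. Therefore $\|g_\Psi-g\|_{L^1}\le CR^{1-d}\to0$. ∎

*Proof of Lemma 5.* Let $Y_j$ be the space of functions whose $x$-derivatives up to order $j$ are continuous and vanish at infinity. The operator $Q$ is bounded on $Y_j$ for $j\le k$. The generator $G=-v\cdot\nabla_x+Q$ of $U(t)$ on $Y_0$ has $Y_1$ in its domain, and maps $Y_{j+1}$ into $Y_j$ for $j\le k$. Hence $\partial_t^{k+1}U(t)u=U(t)G^{k+1}u$.

Each term in the expansion of $(-G)^{k+1}-(v\cdot\nabla_x)^{k+1}$ contains at most $k$ factors $v\cdot\nabla_x$. It is therefore bounded from $Y_k$ to $Y_0$. Apply $U(t)$ and integrate in $v$. ∎

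## 5 Non-uniqueness for smoother initial data

One more continuous derivative destroys uniqueness, even if the whole distribution $f$ is observed.

**Theorem 4 (Non-uniqueness).** *Let $k\in\{0,1,\dots,\infty\}$, $T>0$ and $x_0\in\mathbb R^d$. Suppose that one of the following holds:*

*(a) $\phi\in C^{k+1}$, and for some $v_0\in V$ we have $\phi(x_0-tv_0,v_0)>0$ for all $t\in[0,T]$;*

*(b) $\phi\in C^{k+2}$ and $\phi>0$.*

*Then there are distinct $K_1,K_2\in\mathcal A^k\cap C^k(\mathbb R^d\times V\times V)$ whose solutions agree for $0\le t\le T$. The kernels differ only in an arbitrarily small neighbourhood of $x_0$. In case (b), they can be taken bounded below by a positive constant.*

Hypothesis (a) holds for every $T$ if $\phi>0$. For any nonzero $\phi\in C^{k+1}$, it holds for some $x_0$ and all small $T$. Since the case $\phi=0$ is trivial, Theorem 1(c) follows.

We choose $K_1$ so that, near $x_0$, the solution explores only one or two velocity profiles. The next lemma then provides an invisible perturbation.

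**Lemma 6.** *Let $f^1$ be the solution for $K_1$, and let $K_2=K_1+\pi(v)\mu(x,v')$ with $\int\pi\,dv=0$. If $\int\mu(x,v')f^1(x,t,v')\,dv'=0$ for all $x$ and all $t\le T$, then $f^2=f^1$ for $t\le T$.*

*Proof.* The first condition gives $\sigma_2=\sigma_1$, and the second then gives $Q_2f^1=Q_1f^1$. So $f^1$ also solves (1) for $K_2$. ∎

*Proof of Theorem 4.* (a) Choose a small ball $B\ni x_0$ and a small cap $V_0\ni v_0$ such that $\phi>0$ on the compact set
$$Z=\{(x-tv,v):x\in\overline B,\ v\in\overline{V_0},\ 0\le t\le T\}.$$
Let $0\le\chi\le1$ be smooth, compactly supported in $\{\phi>0\}$, and equal to $1$ on $Z$. Take $\lambda>\max_{\operatorname{supp}\chi}|\nabla_x\log\phi|$, and a smooth probability density $w$ on $V$ that vanishes on $V_0$. Define
$$\sigma=\chi\,(\lambda-v\cdot\nabla_x\log\phi)\ge0,\qquad K_1(x,v,v')=w(v)\,\sigma(x,v').$$
The total tumbling rate of $K_1$ is $\sigma$, and no bacterium tumbles into $V_0$. Thus, for $x\in B$, $v\in V_0$ and $t\le T$,
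$$f^1(x,t,v)=\phi(x-tv,v)\exp\Big(-\int_0^t\sigma(x-sv,v)\,ds\Big)=e^{-\lambda t}\phi(x,v).$$

Choose nonzero smooth functions $b\in C_c^\infty(B)$, $\beta\in C_c^\infty(V_0)$ and $\pi$, with $\int\beta=\int\pi=0$ and $|\pi|\le w$. Lemma 6 applies to $\mu=\eta\,b(x)\beta(v')/\phi(x,v')$. Since $\sigma$ is bounded below on $Z$, we have $K_2\ge0$ for small $\eta>0$.

(b) Assume $x_0=0$, and work in the closed ball of radius $T+2$. Put $n=\int\phi\,dv$ and $j=\int v\phi\,dv$. The quotient $\phi/n$ is bounded on this ball. Hence there is a smooth, even, positive probability density $E$ on $V$ that is not proportional to $\phi(x,\cdot)$ for any $x$ in the ball. Let $\mu_0(x,\cdot),\mu_1(x,\cdot)$ be the basis of $\operatorname{span}\{E,\phi(x,\cdot)\}$ that is dual in $L^2(V)$ to $E,\phi(x,\cdot)$.

For large $\lambda$, put $\bar n=n-\lambda^{-1}\operatorname{div}j>0$ and
$$K_1=\lambda E(v)+\chi(x)\Big[E(v)\,(v\cdot\nabla\log\bar n)\,\mu_0(x,v')+\big(v\cdot\nabla_x\phi(x,v)-E(v)\operatorname{div}j\big)\,\mu_1(x,v')\Big].$$
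Here $\chi$ is smooth, supported in $B(0,T+2)$, and equal to $1$ on $B(0,T+1)$. The bracket is $C^k$ and stays bounded as $\lambda\to\infty$, so $\inf K_1>0$ for large $\lambda$. The bracket also has mean zero in $v$, so $\sigma_1=\lambda$.

With $G=-v\cdot\nabla_x+Q_1$, direct substitution on $B(0,T+1)$ gives
$$G(\bar nE)=0,\qquad G\phi=\lambda(\bar nE-\phi).$$
By finite propagation speed,
$$f^1=e^{-\lambda t}\phi+(1-e^{-\lambda t})\,\bar nE\qquad\text{for }|x|<1,\ t\le T .$$

Let $P_x$ be the orthogonal projection of $L^2(V)$ onto $\{E,\phi(x,\cdot)\}^\perp$. Choose a smooth $\beta$ with $P_0\beta\ne0$, and a smooth $b$ supported near $0$ with $b(0)=1$. Apply Lemma 6 with $\mu=\eta\,b(x)(P_x\beta)(v')$, any smooth $\pi\neq0$ of mean zero, and small $\eta>0$. ∎

**Remark 3.** The size of these kernels depends on $\phi$. For bounded $\phi$, however, a prescribed bound $\|K\|_\infty\le C_K$ does not restore uniqueness on short time intervals. Indeed, maximizing $\log\phi(x,v_0)-\eta\sqrt{1+|x|^2}$ gives a point where $|\nabla_x\log\phi|\le\eta$. There, construction (a) works with $\lambda=2\eta$ when $T$ is small.

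**Remark 4.** The initial datum must also depend on $v$. Let $K_\pm=1\pm v\cdot Av'$, where $A\ne0$ is an antisymmetric matrix of norm less than one. Both kernels have $\sigma=|V|$. For any integrable datum $\phi(x)$,
$$\hat\rho_\pm(\xi,t)=\hat\phi(\xi)\int_V e^{t(Q_\pm-i\xi\cdot v)}1\,dv .$$
The two operators in the exponent are transposes of each other for the bilinear form $\int u_1u_2\,dv$. Hence $\rho_+=\rho_-$, so even all isotropic experiments together do not determine $K$.

## 6 Conclusions

One value of the map $\Lambda_K$ determines the tumbling kernel, and a suitable bounded datum attains the optimal short-time stability constant. Kernels of class $C^k$ can be identified with a datum in $C^k\cap W^{k+1,d}$, but not with a positive datum in $C^{k+1}$. The successful data have structure at arbitrarily small scales, so these are statements about the information in a density rather than laboratory protocols.

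Several questions are not settled here.

- **Regularity.** The threshold is sharp among integer orders. We do not decide the cases $\phi\in C^{k,\gamma}$ with $0<\gamma\le1$.
- **Stability.** Estimate (8) approaches the upper limit $\alpha/(1+\alpha)$ without reaching it. We prove no stability estimate for the data of Theorem 3.
- **Other designs.** Theorem 4 concerns one experiment. It does not cover finite families of smooth data, nor long observation times for data that vanish somewhere on every segment of the corresponding length.
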